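\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{backgroundtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
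\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbf S}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mx}{\mu^{\max}}

\title[Products of projective spaces and quadrics]{Characterizations of products of projective spaces and quadrics without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that Schur powers of nef vector bundles with ample tensor product embed into the corresponding Schur powers of independent subbundles of the tangent bundle of a smooth projective variety. Ghosh and Kov\'acs proved that the variety is a product of projective spaces and quadrics, provided that the subbundles are almost nef foliations, or that their sum is a foliation and the variety is weak Fano. We remove these provisos. Moreover, the subbundles may be replaced by arbitrary subsheaves, no two of which share a limiting direction, and the Schur embeddings by inequalities of slopes. Contact distributions appear as a new case.
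\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

Mori \cite{Mor79} proved that $\PP^n$ is the only smooth projective variety with ample tangent bundle. By Wahl \cite{Wah83} and Andreatta--Wi\'sniewski \cite{AW01}, one ample locally free subsheaf of $T_X$ already suffices. The smooth quadrics $Q_n$ enter when $T_X$ is replaced by its exterior, symmetric or tensor powers; see Araujo--Druel--Kov\'acs \cite{ADK08}, Druel--Paris \cite{DP13} and Ghosh \cite{Gho26}. Ghosh and Kov\'acs recently found a version of these results for products. We work over $\CC$ and write $\bS_\lambda$ for the Schur functor of a partition $\lambda$.

\begin{backgroundtheorem}[{\cite[Theorems 4.1 and 5.1]{GK26}}]
Let $X$ be a smooth projective variety. For $1\le i\le r$, let $\cE_i\subseteq T_X$ be a subbundle, $\cV_i$ a nef vector bundle of rank $r_i\geq 1$, and $\lambda_i$ a nonzero partition of length at most $r_i$. Assume that:
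\begin{enumerate}
\item $\bigoplus_i\cE_i\to T_X$ is a subbundle inclusion,
\item there are injective morphisms of sheaves $\theta_i:\bS_{\lambda_i}\cV_i\to\bS_{\lambda_i}\cE_i$, and
\item $\bigotimes_i\cV_i$ is ample.
\end{enumerate}
Assume also that every $\cE_i$ is an almost nef foliation, or that $X$ is weak Fano and $\bigoplus_i\cE_i$ is a foliation. Then $X\simeq\prod_iZ_i$, where each $Z_i$ is a projective space or a smooth quadric, and $\cE_i=\pr_i^*T_{Z_i}$.
\end{backgroundtheorem}

The last assumption gives access to structure theorems for regular foliations, which supply the smooth fibration on which the proof in \cite{GK26} rests. Our first result shows that the product decomposition does not depend on it.

\begin{theorem}\label{thm:schur}
Let $X,\cE_i,\cV_i,\lambda_i$ be as above, and assume only \textup{(1)--(3)}. Then $X\simeq\prod_{i=1}^rZ_i$, where $Z_i$ is $\PP^{n_i}$ with $n_i\ge1$ or $Q_{n_i}$ with $n_i\geq2$. There are ample bundles $\cT_i$ on $Z_i$ with $\cV_i\simeq\pr_i^*\cT_i$, and $\theta_i$ is the pullback of an injection $\bS_{\lambda_i}\cT_i\to\bS_{\lambda_i}T_{Z_i}$. Furthermore, one of the following holds.
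\begin{enumerate}
\item[(a)] $\cE_i=\pr_i^*T_{Z_i}$ for every $i$.
\item[(b)] For some $i$, the factor $Z_i$ is a projective space of odd dimension at least $3$, and both $\cE_i$ and $\bigoplus_j\cE_j$ intersect the sheaf $\pr_i^*T_{Z_i}$ in the pullback of a contact distribution.
\end{enumerate}
\end{theorem}

Case (b) occurs (Example~\ref{ex:contact}). In that case neither $\cE_i$ nor $\bigoplus_j\cE_j$ is integrable, so Theorem~\ref{thm:schur} contains both of the theorems quoted above. We do not classify the subbundles $\cE_j$ further in case (b). The bundles $\cT_i$ are listed in \cite[Theorem 1.1]{GK26}. On $\PP^{n}$ they are $\OO(1)^{\oplus r_i}$, $T_{\PP^n}$ and $\OO(2)\oplus\OO(1)^{\oplus(n-1)}$, and on $Q_n$ only $\OO(1)^{\oplus r_i}$ occurs.

Hypothesis (1) can also be weakened considerably. For a saturated subsheaf $\cE$ of a vector bundle, consider the total space of $\cE$ over the open set where it is a subbundle, and let $\Sigma(\cE)$ be its closure in the total space of the ambient bundle. We call two saturated subsheaves $\cE,\cE'$ \emph{separated} if $\Sigma(\cE)\cap\Sigma(\cE')$ is the zero section. For subbundles this means that their fibers intersect trivially at every point.

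\begin{theorem}\label{thm:tensor}
Let $X$ be a smooth projective variety, let $\cE_1,\dots,\cE_r\subseteq T_X$ be pairwise separated saturated subsheaves, and let $\cV_1,\dots,\cV_r$ be nef vector bundles with ample tensor product. Assume that for every $i$ there is a nonzero morphism
\[
\sigma_i:(\det\cV_i)^{\otimes q_i}\to T_X^{\otimes t_i},\qquad 1\le t_i\le q_i\rk\cV_i,
\]
which generically takes values in $\cE_i^{\otimes t_i}$. Then $X\simeq\prod_{i=1}^rZ_i$, where each $Z_i$ is a projective space or a smooth quadric of positive dimension. Moreover $\cV_i\simeq\pr_i^*\cT_i$ with $\cT_i$ ample, and $\sigma_i$ is the pullback of a morphism $(\det\cT_i)^{\otimes q_i}\to T_{Z_i}^{\otimes t_i}$.
\end{theorem}

The case $r=1$ is the theorem of Druel and Paris, which our proof does not use. Both results are deduced from a numerical statement. A \emph{movable class} is a class $\alpha\in N_1(X)_\QQ$ which is nonnegative on effective divisors, and $\mu_\alpha(\cG):=c_1(\cG)\cdot\alpha/\rk\cG$.

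\begin{theorem}\label{thm:num}
Let $X$ be a smooth projective variety, let $\cE_1,\dots,\cE_r\subseteq T_X$ be pairwise separated saturated subsheaves, and let $L_1,\dots,L_r\in N^1(X)_\QQ$ be nef. Assume that:
\begin{enumerate}
\item[(N1)] $A:=\sum_iL_i$ is ample,
\item[(N2)] every rational curve $C\subseteq X$ satisfies $L_i\cdot C\geq1$ for some $i$, and
\item[(N3)] for every $i$ and every movable class $\alpha$ with $L_i\cdot\alpha>0$, there is a nonzero subsheaf $\cG\subseteq\cE_i$ with $\mu_\alpha(\cG)\geq L_i\cdot\alpha$.
\end{enumerate}
Then $X\simeq\prod_iZ_i$ and $L_i$ is pulled back from $Z_i$. If $L_i\equiv0$, then $Z_i$ is a point. Otherwise $(Z_i,L_i)$ is $(\PP^d,\OO(a))$ with $1\le a\le1+\frac1d$, or $(Q_d,\OO(1))$ with $d\geq2$.
\end{theorem}

For a single ample Cartier divisor, H\"oring \cite{Hor14} studied a closely related slope condition. In the special case $T_X=\bigoplus_i\cE_i$, product decompositions are known for Fano manifolds \cite{Hor26} and for rationally connected manifolds \cite{OAI26}. We use none of these results.

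\subsection{Some special instances}
The following is a product analogue of the theorems of Wahl and Andreatta--Wi\'sniewski. The subsheaves $\OO(1)^{\oplus k}\subset T_{\PP^n}$ with $n\ge2$ are not subbundles, so the subbundle hypothesis would be too restrictive here.

\begin{corollary}\label{cor:AW}
Let $\cV_1,\dots,\cV_r\subseteq T_X$ be nonzero nef locally free subsheaves with ample tensor product and pairwise separated saturations. Then $X\simeq\prod_i\PP^{n_i}$, and $\cV_i$ is the pullback of $\OO_{\PP^{n_i}}(1)^{\oplus r_i}$ or of $T_{\PP^{n_i}}$.
\end{corollary}

One does not need actual sections either. We call a vector bundle pseudoeffective if its tautological class is.

\begin{corollary}\label{cor:psef}
Let $\cE_1,\dots,\cE_r\subseteq T_X$ be pairwise separated subbundles. Let $\cL_1,\dots,\cL_r$ be nef line bundles, none numerically trivial, with ample tensor product. If every $\cE_i\otimes\cL_i^{-1}$ is pseudoeffective, then $X$ is a product of $r$ projective spaces and smooth quadrics.
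\end{corollary}

\subsection{Strategy of proof}
We prove Theorem~\ref{thm:num} by induction on $\dim X$. As in \cite{AW01,ADK08,DP13}, we start from the quotient by a minimal family of rational curves, which is only almost holomorphic. There are two cases.

In the first, the relevant class $L_i$ fails to be ample over general curves. We show that the quotient is then a fiber bundle, using either a theorem of Ou or a radial vector field which prevents the fibers from meeting. All the data descend to its base, as in \cite{GK26}.

In the second case $\cE_i$ must contain horizontal directions of large slope. Separatedness forbids these along short rational curves in the base, while bend and break produces such curves. Only $Q_2$ survives.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains preliminaries. The two cases above are treated in Sections~\ref{sec:straight} and~\ref{sec:skew}. Section~\ref{sec:tensor} deduces Theorems~\ref{thm:schur} and~\ref{thm:tensor}. Section~\ref{sec:special} proves the corollaries and shows that nefness, ampleness and separatedness are all needed.

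\section{Preliminaries on slopes and separated subsheaves}\label{sec:prelim}

Projective bundles parametrize quotients. Only countably many sheaves, fibrations and families of curves enter any argument below, and \emph{general} means very general with respect to all of them. In particular, a rational curve through a general point is free. A general deformation of a free curve avoids any given subset of codimension two \cite[II.3.7, II.3.11]{Kol96}.

\subsection{Slopes}
Let $\mx_\alpha(\cE)$ be the maximal $\alpha$-slope of a nonzero subsheaf of $\cE$. It is attained on a unique maximal subsheaf, and it is additive on reflexive tensor products \cite[\S2]{CP19}. If $\mx_\alpha(T_X)>0$ for some movable $\alpha$, then $X$ is uniruled, by \cite[Theorem 1.2]{CP19} and \cite{BDPP13}. We write
\[
L\preceq\cE\quad\text{if }\cE\ne0\text{ and }\mx_\alpha(\cE)\geq L\cdot\alpha\text{ for all movable }\alpha .
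\]
Since $\mx_\alpha$ is subadditive in $\alpha$, (N3) says that $L_i\equiv0$ or $L_i\preceq\cE_i$.

We use the following standard facts freely. A reflexive subsheaf of a trivial bundle has degree at most zero for any polarization, with equality only if it is a constant subbundle. By stability, a proper saturated subsheaf of $T_{\PP^d}$ has slope at most $1$ on lines, and one of $T_{Q_d}$ with $d\geq3$ has slope less than $1$. Every vector field on a product of projective spaces and quadrics has a zero.

For a free curve $f:\PP^1\to X$, let $T^+\subseteq f^*T_X$ be the sum of the positive summands. We call $f$ \emph{standard} if $f^*T_X\simeq\OO(2)\oplus\OO(1)^{\oplus p}\oplus\OO^{\oplus q}$. As $f$ moves with $f(0)$ fixed, the differential of $f\mapsto f'(0)$ has image $T^+_0$. Hence, for a saturated $\cG\subseteq T_X$,
\begin{equation}\label{eq:plus}
\text{if a general deformation $f$ of a free curve is tangent to $\cG$, then }T^+\subseteq f^*\cG .
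\end{equation}

\begin{lemma}\label{lem:face}
Let $L$ be nef, and let $\cE\subseteq T_X$ be saturated with $L\preceq\cE$.
\begin{enumerate}
\item[(i)] Let $\gamma$ be movable with $\mx_\gamma(\cE)=L\cdot\gamma$. For every movable $\alpha$ there is a saturated $\cG\subseteq\cE$ with $\mu_\gamma(\cG)=L\cdot\gamma$ and $\mu_\alpha(\cG)\geq L\cdot\alpha$.
\item[(ii)] Let $F$ be a general fiber of an almost holomorphic map. If $L|_F\not\equiv0$, then $L|_F\preceq\cE|_F\cap T_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\cG$ of maximal slope for $\alpha+N\gamma$. Then
\[
0\le N\bigl(L\cdot\gamma-\mu_\gamma(\cG)\bigr)\le\mu_\alpha(\cG)-L\cdot\alpha\le\mx_\alpha(\cE)-L\cdot\alpha .
\]
The $\gamma$-slopes lie in a discrete set, so the claim follows for $N\gg0$.

(ii) A movable class $\alpha$ on $F$ is movable on $X$. Suppose that $\mu_\alpha(\cG)\geq L\cdot\alpha>0$. The image of $\cG|_F$ in the trivial normal bundle of $F$ has degree at most zero. So $\cG|_F\cap T_F$ is nonzero and has slope at least $L\cdot\alpha$.
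\end{proof}

\subsection{Descent of separated subsheaves}

\begin{lemma}\label{lem:meet}
Two closed subsets of the variety of tangent directions of $\PP^d$ intersect if both surject onto $\PP^d$.
\end{lemma}

\begin{proof}
The variety of tangent directions is the flag variety of pairs $x\in\ell$. The class of a subvariety is a nonnegative combination of Schubert classes. If the subvariety dominates $\PP^d$, then so does one of the Schubert varieties that occur.

Let $p\in\PP^d$ be the point fixed by the Borel subgroup. The stabilizer of a general $x$ in this subgroup fixes just one line through $x$, namely $\overline{xp}$. By the fixed point theorem, every dominant Schubert variety therefore contains $\{(x,\ell):p\in\ell\}$. Any two translates of this set meet. By Kleiman's theorem, the product of two dominant Schubert classes is a nonzero effective class. All products of Schubert classes are effective, so the lemma follows.
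\end{proof}

\begin{proposition}\label{prop:descent}
Let $\pi:X\to Y$ be a locally trivial fibration of smooth projective varieties with fiber $Z\simeq\PP^d$ or $Q_d$. Let $\gamma$ be the class of a line in $Z$, or the sum of the two rulings if $Z=Q_2$. Let $\cE_1,\dots,\cE_r\subseteq T_X$ be pairwise separated, and assume that $L\preceq\cE_1$ for a nef class $L$ of degree at least $1$ on all lines of $Z$. Then the following hold for $j\geq2$.
\begin{enumerate}
\item[(i)] $d\pi$ maps $\pi_*\cE_j$ isomorphically onto a saturated subsheaf $\bar\cE_j\subseteq T_Y$, and the $\bar\cE_j$ are pairwise separated.
\item[(ii)] Every subsheaf of $\cE_j$ has degree at most zero on $\gamma$. The saturated ones of degree zero are pullbacks of subsheaves of $\pi_*\cE_j$.
\item[(iii)] If $g:\PP^1\to Y$ passes through a general point and is tangent to $\bar\cE_j$, then $X\times_Y\PP^1\simeq Z\times\PP^1$.
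\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:face}(ii), $\cE_1\cap T_{X/Y}\neq0$. If $Z$ is a quadric, then $T_{X/Y}\subseteq\cE_1$; for $Q_2$ one tests against each ruling. As $\Sigma(\cE_1)$ is closed, it contains a nonzero vertical vector at every point of $X$, and all vertical vectors if $Z$ is a quadric. By Lemma~\ref{lem:meet}, no nonzero rational vector field on a fiber takes its values in $\Sigma(\cE_j)$.

The sheaf $\cB=\pi_*T_X$ is a vector bundle with fibers $H^0(X_y,T_X|_{X_y})$, and $\pi_*\cE_j$ is saturated in it. The elements of $\Sigma_j:=\Sigma(\pi_*\cE_j)$ are sections with values in $\Sigma(\cE_j)$. Thus the closed cone $\Sigma_j$ meets the kernel of $\cB\to T_Y$ only in zero. It follows that $\pi_*\cE_j$ is a subbundle of $T_Y$ wherever it is a subbundle of $\cB$. It also follows that $\Sigma_j\to T_Y$ is proper, so its image is $\Sigma(\bar\cE_j)$.

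Suppose that $v_j\in\Sigma_j$ and $v_k\in\Sigma_k$, with $j\ne k$, have the same nonzero image in $T_Y$. Then $v_j-v_k$ is a vector field on a fiber. At one of its zeros we get a nonzero vector of $\Sigma(\cE_j)\cap\Sigma(\cE_k)$, which is impossible. This proves (i).

On a general fiber $\cE_j$ injects into the trivial normal bundle. So its subsheaves have degree at most zero, and a saturated subsheaf $\cG$ of degree zero is trivial on that fiber. Then $\cG$ and $\pi^*\pi_*\cG$ agree generically and are both saturated. This proves (ii).

In (iii), $dg$ lifts to a rational map $T_{\PP^1}\dashrightarrow g^*\cB$ with values in $\Sigma_j$. The leading coefficient at a pole would be a nonzero vertical element of $\Sigma_j$. So the lift is a holomorphic connection, and it trivializes the bundle.
\end{proof}

\subsection{Degenerations of projective spaces}
The next lemma is a variant of \cite[Proposition 3.1]{HN13} with a weaker length condition.

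\begin{lemma}\label{lem:GIT}
Let $A$ be an ample $\QQ$-divisor on a smooth projective variety $X$, of degree at least $1$ on all rational curves. Consider an almost holomorphic map on $X$ with general fiber $\PP^d$, whose lines have $A$-degree less than $2$. Then the family of general fibers extends to a smooth $\PP^d$-fibration $U_0\to W_0$ of projective varieties, with a birational morphism $e:U_0\to X$ which is finite on fibers. Only finitely many fibers have the same image in $X$.
\end{lemma}

\begin{proof}
Embed $X\subseteq\PP^N$. The parametrizations $\PP^d\to X$ of general fibers are given by $(N+1)$-tuples of forms of some degree $k$. Let $\Phi$ be their closure in the projective space of all such tuples, on which $\mathrm{SL}_{d+1}$ acts.

Let $\varphi\in\Phi$, and let $\ell$ be a line which is not contained in the base locus of $\varphi$. Write $\varphi$ as a limit of parametrizations $\varphi_t$. The limit of the cycles $\varphi_t(\ell)$ consists of $\varphi_*\ell$ and a nonzero rational cycle for each base point on $\ell$. It has $A$-degree less than $2$, so it is integral. Hence either $\ell$ contains no base point and is mapped birationally onto its image, or $\ell$ contains exactly one base point and is contracted.

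Suppose that $z$ is a base point of $\varphi$. Applying the above to a general line through $z$, we see that all the forms have multiplicity $k$ at $z$. They are then independent of one variable, so $\varphi$ is unstable.

If $\varphi$ has no base point, then the resultant of $d+1$ general linear combinations of its entries is a nonvanishing invariant, so $\varphi$ is semistable. Its stabilizer in $\mathrm{PGL}_{d+1}$ is finite. It is even trivial, since a nontrivial element of finite order acts nontrivially on some invariant line.

By Luna's slice theorem, $\Phi^{ss}$ is a principal $\mathrm{PGL}_{d+1}$-bundle over the projective quotient $W_0$. Let $U_0$ be the associated $\PP^d$-fibration. The resultants above give the Chow form of $\varphi_*\PP^d$. They are sections of an ample line bundle on $W_0$ without common zeros, so the map from $W_0$ to the Chow variety is finite.
\end{proof}

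Let $W\to W_0$ be a resolution and $U=U_0\times_{W_0}W$. The exceptional locus of $U\to X$ is a divisor which misses the general fiber, so it is a union of fibers. For a smooth projective curve $B$ mapping to $W$, we put $S_B=U\times_WB$. This applies to general complete intersection curves $B\subset X$, and for these $S_B$ maps into the locus where $U\to X$ is an isomorphism.

\section{Fibrations which extend to fiber bundles}\label{sec:straight}

\begin{setup}\label{setup1}
In this section and the next, $(X,\cE_i,L_i)$ is as in Theorem~\ref{thm:num}, with $n=\dim X>0$, and the theorem is assumed in smaller dimensions. We discard the indices with $L_i\equiv0$. A \emph{fibration} is an almost holomorphic map $\pi:X\dashrightarrow Y$ with connected fibers and $0<\dim Y<n$. Its tangent foliation is denoted by $\cF$.
\end{setup}

\subsection{A few useful lemmas}
By Lemma~\ref{lem:face}(ii), the induction hypothesis applies to a general fiber $F$ of a fibration. Thus $F\simeq\prod_{i\in I}Z_i$, where $I=\{i:L_i|_F\not\equiv0\}$. We call $I$ the \emph{type} of the fibration, and we call the fibration \emph{elementary} if $|I|=1$.

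Over an open subset of $Y$ the fibration is locally trivial, since $F$ is rigid. The projections of $F$ are defined by sums of the global classes $L_i$. So for every nonempty $I'\subseteq I$ there is a fibration of type $I'$ whose fibers are the slices $\prod_{i\in I'}Z_i$. For $I'=\{i\}$ we denote its foliation by $\cF_i$.

\begin{lemma}\label{lem:minimal}
The variety $X$ is uniruled. If the rationally connected quotient of a minimal covering family of rational curves is a point, then $\rho(X)=1$ and Theorem~\ref{thm:num} holds for $X$.
\end{lemma}

\begin{proof}
Uniruledness follows from (N3). A general member $C$ of the family is standard \cite[IV.2.9]{Kol96}. We may assume that $L_1\cdot C\geq1$. Take a saturated $\cG\subseteq\cE_1$ with $\mu_C(\cG)\geq L_1\cdot C$.

If $\cG|_C$ is ample, then the quotient is generically a projective space bundle \cite[Proposition 2.7]{ADK08}, so $X\simeq\PP^n$. Lemma~\ref{lem:meet} gives $r=1$, and the bounds on $L_1$ follow from (N2) and the stability of $T_{\PP^n}$.

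Otherwise $C$ is tangent to $\cG$, because a subsheaf of $\OO(1)^{\oplus p}\oplus\OO^{\oplus q}$ of slope at least $1$ is ample. By \eqref{eq:plus}, $T^+\subsetneq\cG|_C$. Hence $\deg\cG|_C\le p+2\le\rk\cG$, and both are equalities. So $L_1\cdot C=1$, and $T_X/\cG$ is trivial on $C$. For $j\neq1$ the sheaf $\cE_j$ injects into $T_X/\cG$, so $L_j\cdot C=0$.

Thus $A\cdot C=1$ and the family is unsplit. By \cite[IV.3.13.3]{Kol96}, $X$ is Fano with $\rho(X)=1$, so $r=1$ and $c_1(T_X/\cG)\equiv0$. Restricting to a very free curve gives $\cG=T_X$. Therefore $-K_X\equiv nL_1$ has degree at least $n$ on every rational curve. Such a Fano manifold is $\PP^n$ or $Q_n$ \cite{DH17}. As $-K_X\cdot C=n$, it is $Q_n$.
\end{proof}

\begin{definition}
An elementary fibration of type $\{i\}$ is \emph{skew} if its general fiber is $(\PP^d,\OO(a))$ with $a<1+\frac1d$, and $L_i$ is ample on $S_B$ for a general complete intersection curve $B\subset X$ of some multidegree. Here $S_B$ is provided by Lemma~\ref{lem:GIT}, which applies since $a<2$. All other elementary fibrations are \emph{straight}.
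\end{definition}

\subsection{Straight fibrations}

\begin{proposition}\label{prop:extend}
A straight fibration of type $\{1\}$ with fiber $Z$ extends to a locally trivial morphism $\pi:X\to Y$ onto a smooth projective variety. The class $L_1$ is not ample on the preimage of any curve in $Y$. If $-K_Z\equiv dL_1|_Z$, where $d=\dim Z$, then $-K_{X/Y}\equiv dL_1$.
\end{proposition}

\begin{proof}
\emph{Case I: $-K_Z\equiv dL_1|_Z$.} This covers the quadrics and $(\PP^d,\OO(1+\frac1d))$. For $\gamma$ as in Proposition~\ref{prop:descent} we have $\mx_\gamma(T_X)=L_1\cdot\gamma$. The only saturated subsheaves of this slope are $\cF$ and, if $Z=Q_2$, possibly the foliations by the two rulings.

Let $\alpha$ be movable. If those two foliations exist, add a multiple of one ruling to $\alpha$ so that they have the same $\alpha$-slope. That slope is then at most $\mu_\alpha(\cF)$, and $(K_\cF+dL_1)\cdot\alpha$ is unchanged. In all cases Lemma~\ref{lem:face}(i) gives $(K_\cF+dL_1)\cdot\alpha\le0$. So $-(K_\cF+dL_1)$ is pseudoeffective.

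On the other hand, let $\Delta$ be an effective $\QQ$-divisor such that $(Z,\Delta|_Z)$ is log canonical and $\kappa(K_Z+\Delta|_Z)\geq0$. Then $K_\cF+\Delta$ is pseudoeffective by \cite[Proposition 4.1]{Dru17}. Taking a general $\Delta\equiv dL_1+\varepsilon A$ and letting $\varepsilon\to0$, we conclude that $-K_\cF\equiv dL_1$.

By a theorem of Ou \cite[Theorem 1.1 and Corollary 1.5]{Ou}, an algebraically integrable foliation with nef anticanonical class, rationally connected leaves and a compact leaf is induced by a locally trivial fibration. Finally, the relative anticanonical class of a smooth family over a curve is never ample \cite[Theorem 3.1]{ADK08}.

\smallskip
\emph{Case II: $(Z,L_1)=(\PP^d,\OO(a))$ with $a<1+\frac1d$.} Put $\zeta=L_1/a$, and let $U\to W$ and $e:U\to X$ be as after Lemma~\ref{lem:GIT}. We omit pullbacks of divisor classes from the notation.

\emph{Step 1: a flat subfibration.} Let $0\to\OO_U\to\cD\to T_{U/W}\to0$ be the relative Euler sequence. For a curve $B\to U$ we have $S_B=\PP(\cD^\vee|_B)$, and $\zeta$ is the tautological class of the $\QQ$-twisted bundle $\cD^\vee\langle\zeta\rangle|_B$. So $\cD^\vee\langle\zeta\rangle$ is nef. It is not ample on general complete intersection curves of $X$, because the fibration is straight.

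By the Mehta--Ramanathan theorem on $X$, there is a subsheaf $\cD_0\subseteq\cD$ of rank $s>0$ such that $\delta=s\zeta-c_1(\cD_0)$ has degree zero on these curves. On a blow-up of $U$ where $\cD_0$ becomes a subbundle, $\delta$ is nef. Its pushforward to $X$ is pseudoeffective of degree zero, hence zero. The negativity lemma now gives $\delta\equiv0$.

On a general fiber $\cD_0$ is therefore a constant subbundle of $\OO(1)^{\oplus(d+1)}$. So we may assume, after blowing up $W$, that $\cD_0$ is a subbundle on $U$. Since $\cD_0^\vee\langle\zeta\rangle$ is nef with $c_1\equiv0$, the bundle $\cD_0$ is filtered by subbundles whose quotients are projectively Hermitian flat with $c_1/\rk\equiv\zeta$ \cite[Theorem IV.4.1]{Nak04}. We replace $\cD_0$ by the first of these, and again write $s$ for its rank.

The varieties $X$, $U$ and $W$ have the same fundamental group. We denote their universal covers by tildes. On $\widetilde U$ we have $\cD_0=\cM\otimes\CC^s$ for a line bundle $\cM$. Let $P\subseteq U$ be the locus where the Euler section lies in $\cD_0$. It is a subfibration in linear subspaces, with $\widetilde P=\widetilde W\times\PP^{s-1}$ and projective unitary monodromy. The Fubini--Study form of $\PP^{s-1}$ descends to a form $\eta$ on $P$ which represents $\zeta$. Over any curve $B\to W$ we get $\zeta^s\cdot P_B=\int_{P_B}\eta^s=0$, so $L_1$ is not ample on $S_B$.

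It remains to show that $U_0\to X$ is finite, for then it is an isomorphism.

\emph{Step 2: contracted sections.} Suppose that $e$ contracts a curve which is not contracted in $W_0$, and let $B$ be its normalization. For $j\neq1$, the class $L_j$ is trivial on the fibers of $S_B$ and on a section. Hence $A\equiv a\zeta$ on $S_B$. For a K\"ahler form $\omega$ in the class $A$ we obtain $\int_{P_B}e^*\omega\wedge\eta^{s-1}=0$. So $e^*\omega$ vanishes on $\ker\eta$, and $e$ contracts the flat sections of $P_B$.

Fix a nonzero $u\in\CC^s$, and let $\tau:\widetilde W\to\widetilde P$ be the corresponding flat section. Then $e\circ\tau$ maps a lift $\widetilde B$ of $B$ to a single point $x\in\widetilde X$.

\emph{Step 3: a radial vector field.} The morphism $\cM\otimes u\to T_{\widetilde U/\widetilde W}$ is, on the fiber over $w$, the radial field centered at $\tau(w)$. Since $\cM^{\otimes s}=\det\cD_0$ is numerically trivial over $\widetilde X$, the line bundle $\cM$ is pulled back from $\widetilde X$. By Hartogs' theorem we get a holomorphic vector field $v$ near $x$, whose pullback is the image of the radial field under $de$.

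Fix $w_0\in\widetilde B$. For general $w$ near $w_0$, the map $e$ is an isomorphism at $\tau(w)$. The linear part of $v$ at $e\tau(w)$ is then $h(w)$ times a projection of rank $d$, where $h$ is holomorphic and nowhere zero near $w_0$. By continuity the same holds at $x$.

The zero scheme $\Xi$ of $v$ thus has embedding dimension $n-d$ at $x$. It has dimension $n-d$ at points converging to $x$, so it is smooth of codimension $d$. On the blow-up along $\Xi$, the field $v$ is an equation of the exceptional divisor times a vector field transverse to that divisor. Consequently, the branches of curves through $x$ which are tangent to $v$ and not contained in $\Xi$ correspond bijectively to the points of the fiber $\PP^{d-1}$ over $x$.

For each $w\in\widetilde B$, the lines through $\tau(w)$ in the fiber $U_w$ map to such branches. The resulting map from these lines to $\PP^{d-1}$ is rational: it is given by the lowest order terms of the pulled back equations of $\Xi$. It is generically finite because $e|_{U_w}$ is finite, and so it is dominant. Hence $e(U_w)$ does not depend on $w\in\widetilde B$. This contradicts the last assertion of Lemma~\ref{lem:GIT}.
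\end{proof}

\begin{proposition}\label{prop:straight}
If $X$ has a straight fibration, then Theorem~\ref{thm:num} holds for $X$.
\end{proposition}

\begin{proof}
Let $\pi:X\to Y$ be as in Proposition~\ref{prop:extend}. We first note:
\begin{equation}\label{eq:trivial}
\text{a $Z$-bundle $S\to\PP^1$ with $-K_{S/\PP^1}$ nef is trivial.}
\end{equation}
Indeed, by Grothendieck's theorem its structure group reduces to a one-parameter subgroup. If this acts nontrivially on $Z$, then a point of its source or of its sink defines a section on which $-K_{S/\PP^1}$ is negative.

For $j\geq2$ write $L_j=\pi^*\bar L_j$. We check the hypotheses for $(Y,\bar\cE_j,\bar L_j)_{j\geq2}$. The $\bar\cE_j$ are pairwise separated by Proposition~\ref{prop:descent}(i).

Choose an ample $\QQ$-divisor $H$ on $Y$ with $A-\pi^*H$ ample. Since $L_1$ is not ample over any curve, $\sum_{j\ge2}\bar L_j-H$ is nef. This gives (N1). Over a rational curve there is a section of $L_1$-degree zero. This follows from \eqref{eq:trivial} in Case I, and from the non-ampleness of $L_1$ in Case II. It gives (N2). A movable class $\beta$ on $Y$ is proportional to the image of the movable class $\pi^*\beta\cdot A^d$. So Lemma~\ref{lem:face}(i) and Proposition~\ref{prop:descent}(ii) give (N3). By induction, $Y\simeq\prod_{j\geq2}Z_j$.

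Next we show that $-K_{X/Y}$ is a positive multiple of $L_1$ in Case II as well. Consider a family of lines $\ell$ in a factor $Z_j$, and take a saturated $\cK\subseteq\bar\cE_j$ of rank $k$ with $\mu_\ell(\cK)\geq1$. We claim that some line of the family through a general point $y$ is tangent to $\cK$.

If the general line is not, then $\cK|_\ell\simeq\OO(1)^{\oplus k}\subseteq T^+$. On a quadric the spaces $T^+_y$ have zero intersection, except on $Q_2$, where no summand $\OO(1)$ occurs. So $Z_j$ is a projective space. Take a line through $y$ with direction in $\cK_y$. Along it, the map $T_\ell\otimes\det\cK\simeq\OO(k+2)\to\bigwedge^{k+1}T_Y|_\ell$ vanishes at $y$. The summands of the target have degree at most $k+2$, so the map is zero. This proves the claim.

By Proposition~\ref{prop:descent}(iii), $\pi$ is trivial over this line. The constant sections have degree zero for $K_{X/Y}$, and also for the nef non-ample class $L_1$. These sections and the lines in the fibers span $N_1(X)_\QQ$. Hence $-K_{X/Y}\equiv\frac{d+1}aL_1$.

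In both cases, \eqref{eq:trivial} shows that $\pi_*T_{X/Y}$ is trivial on every rational curve. As $Y$ is rationally connected, it is trivial \cite{BdS09}. So $\mathfrak g=H^0(X,T_{X/Y})$ restricts isomorphically onto the Lie algebra of vector fields of each fiber. Sending a point to its stabilizer in $\mathfrak g$ defines a morphism $X\to Z$ which is an isomorphism on each fiber. Thus $X\simeq Z\times Y$, and $L_1$ is pulled back from $Z$.
\end{proof}

\section{Skew fibrations and the numerical characterization}\label{sec:skew}

\begin{setup}\label{setup2}
In addition to Setup~\ref{setup1}, we assume that $X$ has a fibration and that every elementary fibration is skew. Then $\rho(X)\geq2$. A fibration of type $I$ has general fiber $F=\prod_{i\in I}\PP^{d_i}$. The lines $\ell_i$ of the $i$-th factor satisfy $1\le A\cdot\ell_i=L_i\cdot\ell_i<2$, so they form an unsplit family. We put $\cN=T_X/\cF$.
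\end{setup}

\subsection{A few useful lemmas}

\begin{lemma}\label{lem:skew}
Let $\cF_i$ be the foliation of an elementary fibration of type $\{i\}$.
\begin{enumerate}
\item[(i)] There is a movable class $\alpha_i$ with $L_i\cdot\alpha_i>0$ and $\mx_{\alpha_i}(\cF_i)<L_i\cdot\alpha_i$.
\item[(ii)] Every saturated $\cE\subseteq T_X$ with $L_i\preceq\cE$ contains $\cF_i$. In particular $\cF_i\subseteq\cE_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the fiber be $(\PP^d,\OO(a))$, and put $\zeta=L_i/a$. Let $B$ be a general complete intersection curve such that $\zeta$ is ample on $S_B=\PP(\cW)$. Twist $\cW$ by a $\QQ$-divisor so that $\zeta$ is its tautological class, and let $0<w'\le w$ be its minimal and maximal slopes. The pseudoeffective cone of $S_B$ is spanned by the fiber class $f$ and by $\zeta-wf$. So the class $\alpha_i$ with $f\cdot\alpha_i=1$ and $\zeta\cdot\alpha_i=w$ is movable on $S_B$, and hence on $X$.

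Let $\cG\subseteq\cF_i$ be saturated of rank $s$, with $c_1(\cG)\equiv c\zeta+bf$ on $S_B$. If $s<d$, then the direct image of $\bigwedge^sT_{S_B/B}(-c)$ is a direct summand of $\bigwedge^s\cW^\vee\otimes\Sym^{s-c}\cW$, by the Euler sequence and Bott's formula. Thus $b\le-sw'+(s-c)w$, that is, $\mu_{\alpha_i}(\cG)\le w-w'$. If $s=d$, then $c_1(\cG)\cdot\alpha_i=(d+1)w-\deg\cW\le d(w-w')$. In both cases $\mu_{\alpha_i}(\cG)<w\le L_i\cdot\alpha_i$.

(ii) Suppose that $\cF_i\not\subseteq\cE$. Then subsheaves of $\cE$ have slope at most $1$ on $\ell_i$, with equality only if they lie in $\cF_i$. So $a=1$, and Lemma~\ref{lem:face}(i) with $\gamma=\ell_i$ contradicts (i).
\end{proof}

Part (ii) of the next lemma refines the extension of unsplit quotients in codimension one; compare \cite[Lemma 2.2]{ADK08}.

\begin{lemma}\label{lem:model}
The base of a fibration $\pi$ of type $I$ has a smooth projective model $W$ with the following properties.
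\begin{enumerate}
\item[(i)] Let $B\to W$ be a nonconstant map from a smooth projective curve through a general point. The family induced over the generic point of $B$ extends to a fiber product $S_B$ of projective bundles $\PP_B(\cW_i)$, $i\in I$, with a morphism $\phi:S_B\to X$ which is finite on fibers. The class $\phi^*L_i$ comes from the $i$-th factor if $i\in I$, and from $B$ otherwise.
\item[(ii)] There are open subsets $X^\circ\subseteq X$ and $W^\circ\subseteq W$, with $X\setminus X^\circ$ of codimension at least two, such that $\pi:X^\circ\to W^\circ$ is smooth and proper with all fibers isomorphic to $F$.
\item[(iii)] There are nef classes $\bar L_1,\dots,\bar L_r$ on $W$ with the following degrees when $B=\PP^1$ in \textup{(i)}. For $j\notin I$, $\bar L_j\cdot B$ is the $L_j$-degree of any section of $S_B$. For $i\in I$,
\[
\bar L_i\cdot B=u_{i,0}+\dots+u_{i,d_i},
\]
where $0\le u_{i,0}\le\dots\le u_{i,d_i}$ are the $L_i$-degrees of the sections of $\PP(\cW_i)$ given by a splitting of $\cW_i$.
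\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a resolution of the closure of the set of general fibers in the Hilbert scheme, and let $p:U\to W$ be the universal family.

(i) By Tsen's theorem, the family is a product of projective spaces over the generic point of $B$. Choose a section. By Lemma~\ref{lem:GIT}, the leaves of $\cF_i$ through it form a projective bundle $\PP_B(\cW_i)\to X$. Let $S_B$ be the fiber product of these bundles. The rational map $\phi:S_B\dashrightarrow X$ is a morphism over an open subset of $B$.

Suppose that two sections of $S_B$ differ only in the $k$-th coordinate. By Lemma~\ref{lem:GIT} again, their images are sections of one $\PP^{d_k}$-bundle mapping to $X$. On that bundle each $L_i$ with $i\neq k$ is a multiple of the fiber. So the $L_i$-degree of the image of a section depends only on its $i$-th coordinate, and it is constant for $i\notin I$. Hence there are classes $N_i$, coming from the $i$-th factor or from $B$, with $L_i\cdot\phi(\Gamma)=N_i\cdot\Gamma$ for all sections $\Gamma$.

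Let $qA$ be very ample. Then $\phi$ is given by a linear system without fixed components, whose class differs from $q\sum N_i$ by a multiple of the fiber. Testing on a section which avoids the base locus shows that the two classes agree. A section through a base point would satisfy $A\cdot\phi(\Gamma)<\sum N_i\cdot\Gamma$. So there are no base points. Since $\sum N_i$ is relatively ample, (i) follows.

(iii) Put $\Theta=\prod_{i\in I}L_i^{d_i}$ and $\bar L_k=p_*(L_k\cdot\Theta)/(\Theta\cdot F)$. This class is nef because $p$ is flat. Its degrees are computed on $S_B$.

(ii) Replace $U$ by its normalization. For a general complete intersection curve $B\subseteq W$, both $U_B$ and $S_B$ are the normalization of the same subvariety of $B\times X$. So $p$ is smooth with fiber $F$ outside a subset of codimension two in $W$. Over this locus, the ramification divisor of $U\to X$ misses the general fiber, so it is the preimage of a divisor in $W$. Remove both subsets from $W$. The remaining part of $U$ embeds in $X$, and the removed part has image of codimension at least two.
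\end{proof}

On $X^\circ$ we have $\cF=\bigoplus_{i\in I}\cF_i$ and $\cN=\pi^*T_W$. A \emph{moving curve} $R$ is a nonconstant map $\PP^1\to W$ through a general point. Applying (N2) to the section of $S_R$ with degrees $u_{i,0}$, we find that
\begin{equation}\label{eq:star}
u_{i,0}(R)\geq1\text{ for some }i\in I,\qquad\text{or}\qquad\bar L_j\cdot R\geq1\text{ for some }j\notin I .
\end{equation}
The first alternative forces $\bar L_i\cdot R\geq2$.

A \emph{good curve} is a general member of a dominating component of $\Hom(\PP^1,W^\circ)$ which parametrizes nonconstant maps. Every moving curve $R$ gives rise to one. Indeed, a section $\widetilde R$ of $S_R$ through a general point of $X$ is free, so it deforms into $X^\circ$. Project it to $W^\circ$ and deform further to a good curve $C$. Then $\widetilde R$ is numerically equivalent to a section of $S_C$ modulo the span of the $\ell_i$, and $C-R$ is numerically effective on $W$, in the sense that it is the class of an effective cycle. In particular,
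\begin{equation}\label{eq:good}
\bar L_j\cdot C=\bar L_j\cdot R\quad(j\notin I),\qquad\bar L_i\cdot C\geq\bar L_i\cdot R\quad(i\in I).
\end{equation}

For $j\notin I$, we call a saturated subsheaf of $\cE_j$ \emph{basic} if it has degree zero on $\ell_i$ for all $i\in I$. For $I=\varnothing$ we regard every saturated subsheaf as basic.

\begin{lemma}\label{lem:basic}
Let $\pi$ be a fibration of type $I$, and let $j\notin I$.
\begin{enumerate}
\item[(i)] There is a largest basic subsheaf $\cG_j\subseteq\cE_j$. For every movable $\alpha$ there is a basic $\cG$ with $\mu_\alpha(\cG)\geq L_j\cdot\alpha$.
\item[(ii)] A basic $\cG$ is a trivial subbundle along a general fiber $F$, and $\cG\cap\cF=0$. So it is generically the lift of a saturated subsheaf $\bar\cG\subseteq T_W$.
\item[(iii)] If a moving curve $R$ is tangent to $\bar\cG_j$, then $\cG_j$ defines a holomorphic connection on $S_R$. Hence $S_R\simeq F\times\PP^1$.
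\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:skew}(ii), $\cE_j$ injects into $T_X/\cF_i$ for $i\in I$. So its subsheaves have degree at most zero on $\ell_i$. Apply Lemma~\ref{lem:face}(i) with $\gamma=\sum_{i\in I}\ell_i$, and let $\cG_j$ be the maximal subsheaf of $\gamma$-slope zero.

(ii) Let $s=\rk\cG$. Since $\det\cG|_F$ is trivial, it defines a section of $\bigwedge^sT_X|_F$. Where this section is nonzero, it represents a subspace of $\Sigma(\cE_j)$, which meets $\cF_i$ trivially. Its image in $\bigwedge^s(T_X/\cF_i)$ is then nonzero, and this image is constant along the $i$-th slice. It follows that the section vanishes nowhere on $F$.

So $\cG|_F$ is a subbundle which is trivial on all slices, and hence trivial. The map of trivial bundles $\cG|_F\to\cN|_F$ is injective, since an element of its kernel would be a vector field on $F$ without zeros.

(iii) The sheaf $\cG_j$ defines a connection over an open subset of $\PP^1$. At a pole, its leading coefficient is a nonzero vector field $v=(v_i)_{i\in I}$ on a fiber of $S_R$, with $d\phi(v)\in\Sigma(\cE_j)$. Choose $i$ with $v_i\neq0$, and choose zeros of the other components. They determine a slice $\PP^{d_i}$ to which $v$ is tangent. At a general point of this slice $d\phi(v)\neq0$, because $\phi$ is finite on fibers. By continuity, $d\phi(v)\in\Sigma(\cF_i)\subseteq\Sigma(\cE_i)$. This contradicts separatedness.
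\end{proof}

\begin{lemma}\label{lem:commute}
Let $\cF,\cF'$ be the foliations of two fibrations, and assume that no fibration contracts the fibers of both. Let $\cQ$ be the quotient of $T_X$ by the saturation of $\cF+\cF'$. If $c_1(\cQ)$ is numerically trivial on a general leaf of $\cF'$, then $\cQ=0$.
\end{lemma}

\begin{proof}
The rationally connected quotient by the lines of both fibrations is a point. So $X$ is rationally connected, and these unsplit families span $N_1(X)_\QQ$ \cite[IV.3.13.3]{Kol96}.

The hypothesis on $\cQ$ says that the image of $\cF$ in the trivial normal bundle of a general leaf of $\cF'$ spans a constant subspace. In terms of the Bott connection, this means that $[\cF',\cF]\subseteq\cF+\cF'$ generically. This condition is symmetric, so $c_1(\cQ)$ is trivial on the leaves of $\cF$ too. Hence $c_1(\cQ)\equiv0$, and restriction to a very free curve gives $\cQ=0$.
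\end{proof}

\subsection{Rational curves in the base}
Let $\pi$ be a fibration of type $I$, and let $i\in I$. Let $\alpha$ be movable with $\mx_\alpha(\cF_i)<L_i\cdot\alpha$. By Lemma~\ref{lem:basic}, there is a subsheaf $\cG\subseteq\cE_i$, basic for the type $I\setminus\{i\}$, with $\mu_\alpha(\cG)\geq L_i\cdot\alpha$. Moreover $\cG\cap\cF$ projects injectively to $\cF_i$. Therefore
\begin{equation}\label{eq:horizontal}
\text{the image $\cH$ of $\cG$ in $\cN$ is nonzero, and }\mu_\alpha(\cH)\geq L_i\cdot\alpha .
\end{equation}
The degree of $\cH$ is at most zero on $\ell_i$, and zero on $\ell_k$ for $k\in I\setminus\{i\}$.

\begin{lemma}\label{lem:slope}
The variety $W$ is uniruled. For every good curve $C$ and every $i\in I$, there are a sheaf $\cH$ as above and a covering family of sections $\widetilde C$ of $S_C$ such that $\mu_{\widetilde C}(\cH)\geq\bar L_i\cdot C$. In particular, $T_W|_C$ has a summand of degree at least $\bar L_i\cdot C$.
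\end{lemma}

\begin{proof}
Apply \eqref{eq:horizontal} to the class $\alpha_i$, which was constructed over a curve $B$ in Lemma~\ref{lem:skew}. Let $s=\rk\cH$ and $\cP=\pi_*(\det\cH)^{-1}$ on $W^\circ$. The inclusion $\cH\subseteq\pi^*T_W$ gives a nonzero map $\cP^\vee\to\bigwedge^sT_W$. Now $\cP|_B$ is a twist of a symmetric power of $\cW_i$, and its maximal slope is $-c_1(\cH)\cdot\alpha_i<0$. So $\cP^\vee|_B$ is ample, and the image of $\cP^\vee$ has positive degree on the movable curve $B$. Hence $\mx_B(T_W)>0$, and $W$ is uniruled.

Now write $d=d_i$, $a=L_i\cdot\ell_i$ and $u_k=u_{i,k}(C)$. Take a covering family of sections $\widetilde C$ of $S_C$ of $L_i$-degree $u_d$. Then $\cF_i|_{\widetilde C}\simeq\bigoplus_{k<d}\OO((u_d-u_k)/a)$. Put
\[
t=(u_0+\dots+u_{d-1})/a,\qquad\alpha=\widetilde C+t\ell_i,\qquad\text{so that}\qquad L_i\cdot\alpha=\bar L_i\cdot C .
\]
A proper saturated subsheaf of $\cF_i$ has $\alpha$-slope at most $u_d/a+t$, and $\cF_i$ has exactly this slope. Hence $\mx_\alpha(\cF_i)\le L_i\cdot\alpha$, and \eqref{eq:horizontal} applies to $\alpha+\varepsilon\alpha_i$.

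The $\alpha_i$-slopes of subsheaves of $\cN$ are bounded above, and their $\alpha$-slopes are discrete. So for small $\varepsilon$ we get $\mu_{\widetilde C}(\cH)\geq\mu_\alpha(\cH)\geq L_i\cdot\alpha$.
\end{proof}

\begin{proposition}\label{prop:short}
Let $\pi$ be a fibration of type $I\neq\{1,\dots,r\}$. Put $\bar M=\sum_{j\notin I}\bar L_j$, and let $m$ be the minimal $\bar M$-degree of a moving curve. Then $m\geq1$, and good curves of $\bar M$-degree less than $2m$ are standard. If $R$ is a moving curve with $\bar M\cdot R<2m$, then $\bar L_i\cdot R<2$ for all $i\in I$.
\end{proposition}

\begin{proof}
\emph{Step 1: $m>0$.} The nef reduction \cite{BCE02} of $M=\sum_{j\notin I}L_j$ is an almost holomorphic map. The class $M$ is trivial on its general fiber, and it contracts every $M$-trivial curve through a general point. If $m=0$, it is therefore a fibration of type $I$ with larger fibers than $\pi$. But $\ell_i$ has $A$-degree less than $2$, so it is a line in these fibers too. Then $-K_X\cdot\ell_i$ determines the dimension of their $i$-th factor, a contradiction.

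\emph{Step 2: standardness.} Let $C$ be good with $\bar M\cdot C<2m$. It is birational onto its image. If it is not standard, then $h^0(T_W|_C(-2))\geq2$. By generic smoothness, its image then moves with two general points fixed. Complete a one-parameter family of such curves to a family of two-pointed stable maps.

The two marked sections are disjoint and contracted, so their difference has negative square. Hence they meet different components of some fiber. By stability, each side of a node separating them contains a nonconstant component through the corresponding general point. This gives $\bar M\cdot C\geq2m$, a contradiction.

\emph{Step 3: the bound on $\bar L_i$.} By \eqref{eq:good} we may assume that $R=C$ is good, and hence standard. Suppose that $\bar L_i\cdot C\geq2$, and take $\cG\to\cH$ from Lemma~\ref{lem:slope}. The only subbundle of $T_W|_C$ of slope at least $2$ is $T_C$. So at a general point $x$, the fiber $\cH_x$ is the tangent line of every general deformation of $C$ through $\pi(x)$. By \eqref{eq:plus}, $T_W|_C\simeq\OO(2)\oplus\OO^{\oplus q}$.

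As $\bar M\cdot C>0$, there are $j\notin I$ and a basic $\cG'\subseteq\cE_j$ of positive degree on $\widetilde C$. Its image in $\cN$ must contain $\cH$ generically.

Let $F'$ be a general slice $\prod_{k\in I\setminus\{i\}}\PP^{d_k}$. Both $\cG$ and $\cG'$ are trivial on $F'$. Choose sections $v$ of $\cG|_{F'}$ and $v'$ of $\cG'|_{F'}$ with the same nonzero image in $\cN|_{F'}$. Then $v'=v+v_i+v''$, where $v_i$ is a section of $\cF_i|_{F'}$ and $v''$ is a vector field on $F'$. At a zero of $v''$, the nonzero vector $v'=v+v_i$ lies in $\Sigma(\cE_j)\cap\Sigma(\cE_i)$. This is a contradiction.

Finally, $m\geq1$ follows from Step 3 and \eqref{eq:star}.
\end{proof}

\begin{proposition}\label{prop:tangent}
In the situation of Proposition~\ref{prop:short}, there are $j\notin I$ and a moving curve $R$ tangent to $\bar\cG_j$ such that $\bar M\cdot R=m$ and $\bar L_j\cdot R\geq1$.
\end{proposition}

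\begin{proof}
By \eqref{eq:star} and Proposition~\ref{prop:short}, there is a $j\notin I$ for which some moving curve satisfies the two numerical conditions. Call all such curves \emph{admissible}. If an admissible curve degenerates, then every nonconstant component through a general point is admissible, and there is at most one such component. Assume for contradiction that no admissible curve is tangent to $\bar\cG_j$.

Let $\mathsf S$ be the set of movable classes of sections of $S_C$, where $C$ runs through the good admissible curves. Along such a section, a basic subsheaf of $\cE_j$ injects into $T_W|_C/T_C\simeq\OO(1)^{\oplus p}\oplus\OO^{\oplus q}$. So its slope is at most $1$, whereas $L_j$ has degree at least $1$.

Apply Lemma~\ref{lem:basic}(i) to the sum of finitely many classes in $\mathsf S$ with the same linear span as $\mathsf S$. We get a basic $\cG$, of rank $k$ say, with $\mu_\alpha(\cG)=L_j\cdot\alpha$ on each of these classes. This equality then holds on all of $\mathsf S$, and the common value is $1$. Hence $\cK=\bar\cG$ satisfies $\cK|_C\simeq\OO(1)^{\oplus k}$ for \emph{every} good admissible curve $C$. Let $g:\PP^1\to W$ be one of them, and let $y=g(0)$ be general.

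\emph{Case I: $\cK$ is integrable.} Its leaves are algebraic by \cite[Theorem 1.1]{CP19}. Let $T\subseteq\PP^1\times W$ be the variety whose fiber over a general $t$ is the closure of the leaf through $g(t)$. The local leaves form a smooth branch of $T$ along the graph of $g$, in which the graph has normal bundle $g^*\cK\simeq\OO(1)^{\oplus k}$.

So this section of $T\to\PP^1$ deforms with the point $(0,y)$ fixed. By the rigidity lemma it breaks off a rational curve through $y$ in the fiber $T_0$. That curve is admissible and tangent to $\cK$, a contradiction.

\emph{Case II: $\cK$ is not integrable.} Along any good admissible $C$, the bracket maps $\bigwedge^2\cK$, which is a sum of copies of $\OO(2)$, to
\[
T_W/\cK|_C\simeq\OO(2)\oplus\OO(1)^{\oplus(p-k)}\oplus\OO^{\oplus q}.
\]
So the saturation $\cK'$ of $\cK+[\cK,\cK]$ has rank $k+1$ and contains $T_C$. By \eqref{eq:plus}, $\cK'|_C=T^+$. Thus $-K_W\cdot C=k+2$, and the tangent directions at $y$ of the deformations of $g$ are dense in $\cK'_y$.

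Take a limit of one-pointed stable maps through $y$ whose tangent directions tend to a direction in $\cK_y$. If the marked component of the limit were contracted, then stability would give two nonconstant components through $y$. So the marked component is an admissible curve $R$, and its derivative at the marked point lies in $\cK_y$.

Let $f$ be a section $\widetilde R$ of $S_R$ through a general point over $y$. Compare $\widetilde R$ with a good admissible curve as in \eqref{eq:good}. Since $c_1(\cG)$ and $c_1(\cN)$ vanish on the $\ell_i$, we obtain
\[
c_1(\cG)\cdot\widetilde R=k,\qquad c_1(\cN)\cdot\widetilde R=k+2 .
\]
Let $\widehat\cN$ be the quotient of $f^*T_X$ by the saturation of the image of $f^*\cF$. It is nef of degree at most $k+2$. So all summands of $\bigwedge^{k+1}\widehat\cN$ have degree at most $k+2$. The natural map
\[
T_{\PP^1}\otimes f^*\det\cG\simeq\OO(k+2)\longrightarrow\textstyle\bigwedge^{k+1}\widehat\cN
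\]
vanishes at the marked point, and is therefore zero. Hence $R$ is tangent to $\cK$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:full}
There is a fibration of type $\{1,\dots,r\}$.
\end{proposition}

\begin{proof}
Let $\pi$ be a fibration with fibers of maximal dimension, and suppose that its type $I$ is a proper subset. Take $j$ and $R$ from Proposition~\ref{prop:tangent}. By Lemma~\ref{lem:basic}(iii), $S_R\simeq F\times\PP^1$. Let $\Gamma$ be a constant section through a general point of $X$. By Proposition~\ref{prop:short},
\[
L_i\cdot\Gamma=\frac{\bar L_i\cdot R}{d_i+1}<1\qquad(i\in I).
\]
Consider a degeneration of $\Gamma$ through a general point. By (N2), each of its components has positive degree for $M=\sum_{k\notin I}L_k$. A component through the general point has $M$-degree at least $m=M\cdot\Gamma$. So the degeneration is integral, and $\Gamma$ belongs to a minimal covering family.

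By Lemma~\ref{lem:minimal}, the quotient by this family is a fibration. The members of the family in a general fiber are minimal, so they are lines in a factor. This is the $j$-th factor, since $L_j\cdot\Gamma\geq1$. So the quotient is an elementary fibration of type $\{j\}$. Let $\cF_j$ be its foliation.

Since $L_j\preceq\cG_j$, Lemma~\ref{lem:skew}(ii) gives $\cF_j\subseteq\cG_j$. By Lemma~\ref{lem:basic}(iii), a general line $\ell_j\subset X^\circ$ is a constant section of a trivial family. So $\cF$ is trivial on it, and $\cF\oplus\cF_j$ has the same degree on $\ell_j$ as $T_X$.

By Lemma~\ref{lem:commute} and the maximality of $\pi$, the sheaf $\cF\oplus\cF_j$ has rank $n$. As $\cG_j\cap\cF=0$, this forces $\cG_j=\cF_j$. Then $L_j\preceq\cF_j$, which contradicts Lemma~\ref{lem:skew}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:num}}
We use induction on $\dim X$. By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:straight}, we may assume that we are in Setup~\ref{setup2}. Let $\pi$ be any fibration of type $\{1,\dots,r\}$; one exists by Proposition~\ref{prop:full}.

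Let $C$ be a good curve, and let $k$ be the largest degree of a summand of $T_W|_C$. By Lemma~\ref{lem:slope}, $k\geq\bar L_i\cdot C$ for all $i$. By generic smoothness, $C$ deforms nontrivially with $k$ general points fixed. For any ample $\QQ$-divisor $H$ on $W$, bend and break \cite[Proposition 3.5]{Deb01} gives a rational curve $R$ through one of these points with $H\cdot R\le\frac2kH\cdot C$. Let $H$ tend to the nef class $\sum\bar L_i$ from the ample side. Since degrees are discrete, we obtain a moving curve $R$ with
\begin{equation}\label{eq:bb}
\sum_{i=1}^r\bar L_i\cdot R\le2r .
\end{equation}

\subsubsection*{Case I: $r\geq2$} We claim that
\begin{equation}\label{eq:dagger}
\text{if }u_{j,d_j}(R)<2,\text{ then }\bar L_i\cdot R<2\text{ for all }i\neq j .
\end{equation}
Indeed, $S_R$ has a section of $L_j$-degree $u_{j,d_j}$ through a general point. It projects to a moving curve $R'$ in the base of the fibration of type $\{1,\dots,r\}\setminus\{j\}$. The family $S_{R'}$ is the product of the remaining factors of $S_R$. So Proposition~\ref{prop:short}, applied to $R'$, proves the claim.

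Some $j$ satisfies $u_{j,d_j}<2$. This is clear if some $\bar L_j\cdot R<2$. Otherwise all these degrees equal $2$ by \eqref{eq:bb}. Then \eqref{eq:star} gives a $j$ with $u_{j,0}\geq1$, and hence $u_{j,d_j}\le1$.

Apply \eqref{eq:dagger} to this $j$, and then to any other index. We find that $\bar L_i\cdot R<2$ for all $i$. This contradicts \eqref{eq:star}.

\subsubsection*{Case II: $r=1$} By \eqref{eq:star} and \eqref{eq:bb}, $d_1=1$ and $u_{1,0}=u_{1,1}=1$. In particular, every fibration of $X$ has general fiber $\PP^1$. The constant sections $\ell'$ of $S_R$ have $A$-degree $1$, so they belong to an unsplit covering family. By Lemma~\ref{lem:minimal}, this family defines a second fibration, with foliation $\cF'$. Let $\ell$ be a general fiber of $\pi$.

Take a saturated $\cG\subseteq T_X$ with $\mu_{\ell+\ell'}(\cG)\geq L_1\cdot(\ell+\ell')\geq2$. Its degree on $\ell$ is at most $2$, and at most $0$ unless $\cF\subseteq\cG$. The same holds for $\ell'$ and $\cF'$. So $\cG$ is $\cF$, $\cF'$ or the saturation of $\cF+\cF'$, and all these bounds are attained.

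Thus $L_1\cdot\ell=L_1\cdot\ell'=1$, and the saturation of $\cF+\cF'$ has degree $2$ on $\ell$ or on $\ell'$. By Lemma~\ref{lem:commute} and its proof, $X$ is a rational surface of Picard number two with two rulings. Hence $(X,L_1)\simeq(Q_2,\OO(1))$. \qed

\section{Tensor and Schur functor characterizations}\label{sec:tensor}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Put $L_i=c_1(\cV_i)/\rk\cV_i$. These classes are nef, and their sum is ample. On the normalization of a rational curve, the smallest degrees of the summands of the $\cV_i$ have positive sum. One of them is thus at least $1$, which gives (N2). The morphism $\sigma_i$ gives $t_i\mx_\alpha(\cE_i)\geq q_i\,c_1(\cV_i)\cdot\alpha$, so $L_i\preceq\cE_i$.

By Theorem~\ref{thm:num}, $X\simeq\prod Z_i$, where a priori some $Z_i$ may be points. On the fibers of $\pr_i$, the bundle $\cV_i$ is nef with $c_1\equiv0$. So it is trivial on their rational curves, and hence on the fibers \cite{BdS09}. Thus $\cV_i\simeq\pr_i^*\cT_i$. Restricting $\bigotimes_j\cV_j$ to a slice shows that $\cT_i$ is ample.

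Fix $i$, and let $\pi$ be the projection which forgets a positive-dimensional factor $Z_k$ with $k\neq i$. Let $j\neq k$. By Proposition~\ref{prop:descent}(ii), every nonzero subsheaf of $\cE_j/\pi^*\pi_*\cE_j$ has negative degree on $\gamma$. Hence $\sigma_j$ generically takes values in $(\pi^*\pi_*\cE_j)^{\otimes t_j}$, and it descends to a tensor in $\bar\cE_j^{\otimes t_j}$.

We repeat this for all such $k$. It follows that $\cG=\pr_{i*}\cE_i$ maps isomorphically onto a saturated subsheaf of $T_{Z_i}$, and that $\sigma_i$ comes from a nonzero map $(\det\cT_i)^{\otimes q_i}\to(\cG^{\otimes t_i})^{\vee\vee}$. In particular $Z_i$ is not a point.

If $\cG=T_{Z_i}$, put $\cK_i=\cG$. Otherwise $Z_i$ is a projective space and $\cG$ has maximal slope $1$. In that case let $\cK_i$ be its maximal destabilizing subsheaf. In both cases, comparing slopes shows that $\sigma_i$ generically takes values in $\pr_i^*\cK_i^{\otimes t_i}$. Moreover $\Hom(\cK_i,\OO_{Z_i})=0$. So the inclusion $\pr_i^*\cK_i\subseteq\cE_i\subseteq T_X$ has no component along the other factors, and $\sigma_i$ takes values in $\pr_i^*T_{Z_i}^{\otimes t_i}$.
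\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
As in \cite{GK26}, the top exterior power of $\theta_i$ is a nonzero morphism $\sigma_i:(\det\cV_i)^{\otimes q_i}\to\cE_i^{\otimes q_ir_i}$, where $q_ir_i=|\lambda_i|\rk\bS_{\lambda_i}\cV_i$. Theorem~\ref{thm:tensor} gives the product decomposition and the bundles $\cT_i$. The image of $\theta_i$ is generically spanned by contractions of $\sigma_i$, so it lies in $\pr_i^*\bS_{\lambda_i}T_{Z_i}$. Hence $\theta_i$ is a pullback.

Let $\cK_i$ be as in the previous proof. If $\cK_i\neq T_{Z_i}$, then it has slope $1$ and corank $c$ on $Z_i=\PP^d$, where $1\le c<d$. So it is defined by a form
\[
\omega\in H^0\bigl(\PP^d,\Omega^c(c+1)\bigr)=\textstyle\bigwedge^{c+1}(\CC^{d+1})^\vee
\]
all of whose contractions $\iota_x\omega$ are decomposable.

If $\iota_p\omega=0$ for some $p\neq0$, then $\cK_i$ contains the radial field centered at $[p]$. The subbundle $\cE_i$ then contains all of $\pr_i^*T_{Z_i}$ along $\pr_i^{-1}([p])$. Otherwise $x\mapsto\iota_x\omega$ embeds $\PP^d$ linearly in the Grassmannian $\operatorname{Gr}(c,d+1)$. Linear subspaces of this Grassmannian have dimension at most $\max\{c,d+1-c\}$. Hence $c=1$ and $\omega$ is nondegenerate, so $\cK_i$ is a contact distribution.

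Suppose that (b) fails. Then for every $i$, the subbundle $\bigoplus_j\cE_j$ contains $\pr_i^*T_{Z_i}$ along some fiber of $\pr_i$. These fibers have a common point, so $\bigoplus_j\cE_j=T_X$.

Every endomorphism of $T_X$ preserves the tangent bundles of the factors and acts on them by scalars, if $Q_2$ is counted as two factors. So each $\cE_i$ is a sum of such bundles. It contains $\pr_i^*\cK_i$, and therefore $\cE_i=\pr_i^*T_{Z_i}$.
\end{proof}

\section{Special characterizations and examples}\label{sec:special}

\begin{proof}[Proof of Corollary~\ref{cor:AW}]
Apply Theorem~\ref{thm:tensor} to $\det\cV_i\to T_X^{\otimes r_i}$, where $r_i=\rk\cV_i$. We obtain ample locally free subsheaves $\cT_i\subseteq T_{Z_i}$. These are classified in \cite{AW01}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:psef}]
Let $\cH$ be an ample line bundle. The bundle $\Sym^m(\cE_i\otimes\cL_i^{-1})\otimes\cH^{\otimes k}$ has nonzero sections for pairs $(m,k)$ with $k/m$ arbitrarily small. So $c_1(\cL_i)\preceq\cE_i$. Condition (N2) holds because the degrees are integers, and Theorem~\ref{thm:num} applies.
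\end{proof}

\begin{example}\label{ex:contact}
Let $\cE\subset T_{\PP^{2k+1}}$ be a contact distribution, with $k\geq1$. Then $\det\cE\simeq\OO(2k)$. So $\cV=\OO(1)^{\oplus2k}$ and $\lambda=(1^{2k})$ satisfy the hypotheses of Theorem~\ref{thm:schur}, and we are in case (b).
\end{example}

\begin{example}
Nefness of the $\cV_i$ cannot be dropped. On the flag threefold $X\subset\PP^2\times\PP^2$, the two relative tangent bundles $\cE_1\simeq\OO(2,-1)$ and $\cE_2\simeq\OO(-1,2)$ span a subbundle of rank two. For $\cV_i=\cE_i$ the tensor product is ample, but $X$ is not a product.
\end{example}

\begin{example}
Separatedness is needed at every point. Let $X$ be the blow-up of $\PP^n$ at a point $p$, where $n\geq2$, with hyperplane class $H$ and exceptional divisor $E$. The lines through $p$ define a subbundle $\cE_1\simeq\OO(H+E)$. The lines through a second point $q$ define a subsheaf $\cE_2\simeq\OO(H-E)$.

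These contain the nef line bundles $\OO(H)$ and $\OO(H-E)$, whose product is ample. The map $\cE_1\oplus\cE_2\to T_X$ is a subbundle inclusion outside a single curve, the strict transform of $\overline{pq}$. Yet $X$ is not a product. The pair $\OO(H)\subset\cE_1$ alone shows that ampleness cannot be weakened to nef and big.
\end{example}

\begin{thebibliography}{BDPP13}

\bibitem[ADK08]{ADK08} C.~Araujo, S.~Druel and S.~J.~Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. \textbf{174} (2008), 233--253.

\bibitem[AW01]{AW01} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. \textbf{146} (2001), 209--217.

\bibitem[BCE+02]{BCE02} T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg and L.~Wotzlaw, \emph{A reduction map for nef line bundles}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

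\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BdS09]{BdS09} I.~Biswas and J.~P.~P.~dos Santos, \emph{On the vector bundles over rationally connected varieties}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1173--1176.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49.

\bibitem[Deb01]{Deb01} O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

\bibitem[DH17]{DH17} T.~Dedieu and A.~H\"oring, \emph{Numerical characterisation of quadrics}, Algebr. Geom. \textbf{4} (2017), 120--135.

\bibitem[DP13]{DP13} S.~Druel and M.~Paris, \emph{Characterizations of projective spaces and hyperquadrics}, Asian J. Math. \textbf{17} (2013); arXiv:1012.5238.

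\bibitem[Dru17]{Dru17} S.~Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Gho26]{Gho26} S.~Ghosh, \emph{Kov\'acs' conjecture on characterization of projective space and hyperquadrics}, arXiv:2601.10055.

\bibitem[GK26]{GK26} S.~Ghosh and S.~J.~Kov\'acs, \emph{Characterizations of products of projective spaces and quadrics}, arXiv:2611.16529.

\bibitem[HN13]{HN13} A.~H\"oring and C.~Novelli, \emph{Mori contractions of maximal length}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 215--228.

\bibitem[H\"or14]{Hor14} A.~H\"oring, \emph{Twisted cotangent sheaves and a Kobayashi--Ochiai theorem for foliations}, Ann. Inst. Fourier \textbf{64} (2014), 2465--2480.

\bibitem[H\"or26]{Hor26} A.~H\"oring, \emph{Fano varieties with split tangent sheaf}, arXiv:2602.15427.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

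\bibitem[Mor79]{Mor79} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979), 593--606.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Integrability of split tangent bundles on rationally connected manifolds}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Ou]{Ou} W.~Ou, \emph{Foliations whose first Chern class is nef}, J. Eur. Math. Soc., doi:10.4171/JEMS/1426; arXiv:2105.10309.

\bibitem[Wah83]{Wah83} J.~M.~Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}
\end{document}
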